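\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Bundling Against Single-Item Competitors:\\ A Short Proof via Chebyshev's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal seller offers $m$ items to an additive buyer with independent values. Each item is also available from a competitor, who picks her price after seeing the principal's offer. Babaioff, Cai and Lucier showed that, under a price sensitivity condition and a variance condition, one price for the grand bundle earns the principal $1/3$ of the expected truncated social welfare in every mixed Nash equilibrium among the competitors.

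We give a short, self-contained proof of this theorem. It uses only means and variances, where the original applies the Berry--Esseen theorem twice. With the same hypotheses and the same bundle price, it yields $4/5$ in place of $1/3$.
\end{abstract}

\section{Introduction}

A bundle is hard to undercut one item at a time. A firm that sells a single product against an identical rival loses its customers to the smallest discount. If the firm sells many products as a package, a rival who carries just one of them will seldom change the buyer's mind about the package, and so has little reason to offer a discount.

Babaioff, Cai and Lucier~\cite{BCL24} turned this intuition into a theorem. In their model a principal seller commits to a menu of bundles, and then $m$ item sellers simultaneously price one item each. Their benchmark is the \emph{expected truncated social welfare}, the buyer's expected total value when each item's value is capped at its monopoly price. They show that no menu earns more than this benchmark in equilibrium. Their main theorem~\cite[Theorem~4.2]{BCL24} gives conditions under which pricing the grand bundle earns a third of it in every equilibrium. The proof goes through five auxiliary statements on the moments of truncated values and two Gaussian approximations with explicit error terms. \emph{Is any Gaussian approximation needed?}

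We show that none is, and that the shorter argument gives a stronger conclusion.

\begin{theorem}[Informal]
Under the hypotheses of \cite[Theorem~4.2]{BCL24}, and at the grand-bundle price used there, the principal earns at least $4/5$ of the expected truncated social welfare in every mixed Nash equilibrium.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It also gives a constant approximation under a weaker variance condition.

\medskip\noindent
\textbf{Proof Techniques.}
The buyer takes the bundle at price $p$ exactly when $S=\sum_i\min(v_i,q_i)$ exceeds $p$, where $v_i$ is her value for item $i$ and $q_i$ is the competing price. We keep the economic idea of~\cite{BCL24}: if the bundle is often declined and no item seller has much influence on that decision, then item sellers behave almost like monopolists. We simplify the argument in two places.

The first is the use of price sensitivity. In~\cite{BCL24} it shows that $q_i\ge Cr_i$, where $r_i$ is the monopoly price and $C<1$ is a parameter. This bound allows the mean of $S$ to lie below $p$, so a Gaussian approximation is called on to show that $S$ often exceeds its mean by enough. We observe that a near-monopolist earns substantially more than she would at $Cr_i$, and that \emph{the truncated mean $\E[\min(v_i,q)]$ grows with $q$ at least as fast as the monopoly revenue does}. Summed over the items, this puts the mean of $S$ many standard deviations above $p$, and Chebyshev's inequality finishes the proof.

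The second is the bound on a seller's influence, which we separate from the equilibrium analysis. For any strategies that stay at or below the monopoly prices, $S$ is unlikely to fall near $p$. If the variance of $S$ is large, one covariance computation shows that $S$ is spread out. If it is small, another shows that the mean of $S$ is far below $p$.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:model} recalls the model and derives the sellers' payoffs. Section~\ref{sec:main} states the theorem, notes two implications (Section~\ref{sec:implications}), and gives the entire proof (Section~\ref{sec:proof}). Appendix~\ref{app:omitted} proves a corollary and treats price grids that miss the monopoly prices.

\subsection*{Additional Related Work}

\textbf{Bundling and Competition.}
The model, the benchmark, the hypotheses and the bundle price all come from~\cite{BCL24}, whose proof is the only earlier one we know. So do the payoff formula~\eqref{eq:payoff}, the idea that a high mean of $S$ forces a high variance, and the two estimates in~\eqref{eq:d}. We prove everything that we use. That a monopolist profits from the concentration of a bundle's value is a standard theme~\cite{BB99,HN17,BILW14}. Bakos and Brynjolfsson~\cite{BB00} study a large bundler facing single-product rivals in a different model.

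\textbf{Influence and Anti-Concentration.}
General results on the limited influence of individual players in noisy environments appear in~\cite{FLP98,AS00}. Lemma~\ref{lem:spread} is a classical type of anti-concentration bound. Its proof by a clipped linear test function is the one used for concentration inequalities in Stein's method; see~\cite[Chapter~3]{CGS11}.

\section{Model and Preliminaries}\label{sec:model}

We describe the model of~\cite{BCL24} for a principal who offers only the grand bundle. There are $m$ items and one additive, quasi-linear buyer. Her values $v_i\ge0$ are independent, and none is almost surely zero. Write
\[
F_i(x)=\Prob[v_i<x],\qquad \rev_i(x)=x\,\Prob[v_i\ge x],\qquad \mu_i(x)=\E[\min(v_i,x)].
\]
Each $\rev_i$ is assumed to have a largest maximizer $r_i>0$, the \emph{highest Myerson price}. The expected truncated social welfare is $W=\sum_i\mu_i(r_i)$.

\paragraph{Market Timing}
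The principal posts a price $p$ for the bundle of all items. Each item seller $i$ then posts a price $q_i\ge 0$ for item $i$, and these moves are simultaneous. Finally the buyer learns her values and makes a utility-maximizing purchase, breaking ties against the principal and then in favor of buying from the item sellers. All costs are zero.

\paragraph{The Game and Its Payoffs}
The price $p$ induces a game $G_{p,F}$ among the item sellers. Under a profile of mixed strategies, the prices $q_i$ are independent of each other and of the values. In a Nash equilibrium, each $q_i$ is almost surely a best response to the other sellers' strategies. Seller $i$ may choose from all nonnegative prices or from a grid. We need only that $r_i$ is available to her, as the analysis in~\cite{BCL24} also does. Proposition~\ref{prop:grid} removes this requirement for fine grids.

Given a strategy profile, let
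\[
X_i=\min(v_i,q_i),\qquad S=\sum_iX_i,\qquad S_{-i}=S-X_i,\qquad \tau^2=\Var(S).
\]
The buyer gets utility $\sum_iv_i-p$ from the bundle, and utility $\sum_i(v_i-q_i)_+=\sum_iv_i-S$ from the item sellers. So the principal earns $p\cdot\Prob[S>p]$. Item seller $i$ sells at price $q$ exactly when $v_i\ge q$ and $q+S_{-i}\le p$. By independence, her expected revenue at price $q$ is
\begin{equation}\label{eq:payoff}
\rev_i(q)\,H_i(q),\qquad\text{where } H_i(q)=\Prob[S_{-i}\le p-q]\text{ is non-increasing in }q.
\end{equation}

\section{Approximating the Truncated Welfare with the Grand Bundle}\label{sec:main}

The theorem has two hypotheses. One makes deep discounts costly to a monopolist, and the other makes the truncated welfare noisy on the scale of a single price. The first is formalized as follows.

\begin{definition}[Price Sensitivity~\cite{BCL24}]
For $\lambda>0$ and $C\in(0,1)$, the distribution $F_i$ is \emph{$(\lambda,C)$-price sensitive} if $\rev_i(r_i)-\rev_i(x)\ge\lambda(r_i-x)$ for every $x\in[0,Cr_i]$.
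\end{definition}

For the second, let $\sigma_i^2=\Var(\min(v_i,r_i))$, $\sigma^2=\sum_i\sigma_i^2$ and $r_{\max}=\max_ir_i$. We also set
\[
f_i=F_i(r_i),\qquad d_i=r_i-\mu_i(r_i),\qquad K=\frac{\max_id_i}{\min_id_i},\qquad C_0=1-\frac{\min_if_i^4}{8K+1},\qquad W_C=\sum_i\mu_i(Cr_i).
\]
For $K$ to be defined, every $d_i$, and hence every $f_i$, must be positive.

\begin{theorem}\label{thm:main}
Let $\lambda>0$ and $C\in[C_0,1)$, and suppose that every $F_i$ is $(\lambda,C)$-price sensitive. Let the principal price the grand bundle at $p=W_C+\sigma/4$, and put $L=\lambda(1-C)\,\sigma/r_{\max}$. In every mixed Nash equilibrium of $G_{p,F}$:
\begin{enumerate}
\item[(a)] The buyer declines the bundle with probability at most $8/L$, and the principal's revenue is at least $C(1-8/L)\,W$.
\item[(b)] If $\sigma\ge\dfrac{12}{(\lambda(1-C))^{3/2}}\cdot r_{\max}$, then the principal's revenue is at least $\frac45W$.
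\end{enumerate}
\end{theorem}

Theorem~4.2 of~\cite{BCL24} is part (b) with $C=C_0$ and with $\frac13$ in place of $\frac45$.

\subsection{Implications}\label{sec:implications}

Since $C\ge8/9$, part (a) gives revenue $W/3$ as soon as $\sigma\ge13\,r_{\max}/(\lambda(1-C))$. The exponent $3/2$ in the variance condition can therefore be lowered to $1$. Also, since $C$ may be taken close to $1$, large i.i.d.\ markets let the principal collect almost the whole benchmark. We check this in Appendix~\ref{app:omitted}.

\begin{corollary}[I.I.D.\ Items]\label{cor:iid}
Let the values be i.i.d.\ from a distribution $G$ that has a unique Myerson price $r$, with $G(r)>0$. For every $\gamma>0$ and all sufficiently large $m$, some grand-bundle price earns at least $(1-\gamma)W$ in every equilibrium.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Conventions.}
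Choose the unit of money so that $r_{\max}=1$, and write $\eta=\lambda(1-C)$, so that $L=\eta\sigma$. Price sensitivity at $x=0$ gives $\lambda\le1-f_i$. Also $1-C\le f_i^4/9$, because $K\ge1$. Hence
\begin{equation}\label{eq:eta}
\eta\le\frac{f_i^4(1-f_i)}{9}\le\frac{4^4}{9\cdot5^5}<\frac1{100}.
\end{equation}
Part (a) is trivial for $L\le8$, so the lemmas below assume $L>8$. In particular, $\sigma>8$ and $p>W_C+2$.

Call a strategy profile \emph{capped} if $q_i\le r_i$ almost surely for every $i$. In a capped profile the $X_i$ are independent and lie in $[0,r_i]\subseteq[0,1]$.

\begin{lemma}\label{lem:capped}
For every profile and every $i$ we have $H_i(r_i)>0$. Every equilibrium is capped.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the least point in the support of $v_j$. Then $\ell_j=\rev_j(\ell_j)\le(1-f_j)r_j\le Cr_j$, so $\ell_j\le\mu_j(Cr_j)$ and $\sum_j\ell_j\le W_C<p-1$. By independence, $\sum_jv_j<p-1$ with positive probability, which gives $H_i(r_i)>0$. Any $q>r_i$ has $\rev_i(q)<\rev_i(r_i)$ and $H_i(q)\le H_i(r_i)$, so by~\eqref{eq:payoff} it earns strictly less than $r_i$ does.
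\end{proof}

\paragraph{Item Sellers Are Rarely Pivotal.}
One seller can change the buyer's decision only when $S$ is close to $p$. We first show that this is unlikely when $\tau$ is large.

\begin{lemma}\label{lem:spread}
For every capped profile and every $w\ge0$, we have $\tau\cdot\Prob[|S-p|\le w]\le w+1$.
\end{lemma}

\begin{proof}
Let $h(x)$ be $x-p$ clipped to the interval $[-w-1,w+1]$. Conditional on $S_{-i}=t$, the expectation of $(X_i-\E X_i)\,h(S)$ equals
\[
\E\big[(X_i-\E X_i)\big(h(t+X_i)-h(t+\E X_i)\big)\big].
\]
This is always nonnegative, since $h$ is non-decreasing. It equals $\Var(X_i)$ if $h$ has slope $1$ on $[t,t+1]$, and $t=S_{-i}$ has that property whenever $|S-p|\le w$. Averaging over $t$ and summing over $i$ gives
\[
\tau^2\,\Prob[|S-p|\le w]\le\E[(S-\E S)\,h(S)]\le(w+1)\,\E|S-\E S|\le(w+1)\,\tau.\qedhere
\]
\end{proof}

Next, the item sellers can make $\tau$ small only by making $\E S$ small.

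\begin{lemma}\label{lem:variance}
For every capped profile, $\tau^2\ge\sigma^2/2-2\,(W_C-\E S)_+$.
\end{lemma}

\begin{proof}
Let $Y_i=\min(v_i,r_i)$ and $d=\max_id_i\le1$. Since $Y_i-X_i\ge0$ and $Y_i-\E Y_i\le d$,
\[
\Var(X_i)\ge\sigma_i^2-2\Cov(Y_i,Y_i-X_i)\ge\sigma_i^2-2d\,\E[Y_i-X_i].
\]
Summing gives $\tau^2\ge\sigma^2-2d\,(W-\E S)$, so it suffices to show that $d\,(W-W_C)\le\sigma^2/4$.

For $x\le r_i$ we have $r_iF_i(x)\ge x-\rev_i(x)\ge x-(1-f_i)r_i$. Integrating this over $[(1-f_i)r_i,r_i]$ gives the first bound below. The second holds because $Y_i=r_i$ with probability $1-f_i$:
\begin{equation}\label{eq:d}
d_i=\int_0^{r_i}F_i(x)\,dx\ge\frac{f_i^2r_i}{2},\qquad\qquad\sigma_i^2\ge(1-f_i)\,d_i^2.
\end{equation}
From $C\ge C_0$ we get $(1-C)/C\le f_i^4/(8K)$. Therefore
\[
\mu_i(r_i)-\mu_i(Cr_i)\le(1-C)\,r_i\,\Prob[v_i\ge Cr_i]=\frac{1-C}{C}\,\rev_i(Cr_i)\le\frac{f_i^4(1-f_i)\,r_i}{8K}\le\frac{(1-f_i)\,d_i}{4K}.
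\]
Multiplying by $d\le Kd_i$ gives $d\,(\mu_i(r_i)-\mu_i(Cr_i))\le\sigma_i^2/4$. Now sum over $i$.
\end{proof}

Together, the two lemmas cover every capped profile.

\begin{lemma}\label{lem:pivotal}
For every capped profile and every $w\in[0,2]$, we have $\Prob[|S-p|\le w]\le2(w+1)/\sigma$.
\end{lemma}

\begin{proof}
If $\tau\ge\sigma/2$, apply Lemma~\ref{lem:spread}. Otherwise Lemma~\ref{lem:variance} gives $W_C-\E S\ge\sigma^2/8$. As $p-w\ge W_C$, Chebyshev's inequality yields
\[
\Prob[|S-p|\le w]\le\Prob[S\ge W_C]\le\frac{\sigma^2/4}{(\sigma^2/8)^2}=\frac{16}{\sigma^2}\le\frac2\sigma.\qedhere
\]
\end{proof}

\paragraph{Near-Monopoly Prices Sell the Bundle.}
The last lemma contains the main shortcut: it converts the item sellers' monopoly revenue into a lower bound on $\E S$.

\begin{lemma}\label{lem:sells}
Suppose that a capped profile satisfies, almost surely and for every $i$,
\begin{equation}\label{eq:near}
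\rev_i(q_i)\ge\rev_i(r_i)-\eta r_i/2.
\end{equation}
Then $\Prob[S\le p]\le1/L^2$.
\end{lemma}

\begin{proof}
By price sensitivity, $\rev_i(x)\le\rev_i(r_i)-\eta r_i$ for all $x\le Cr_i$. So any price $q$ satisfying~\eqref{eq:near} exceeds $Cr_i$, and
\[
\mu_i(q)-\mu_i(Cr_i)\ge(q-Cr_i)\,\Prob[v_i\ge q]\ge\rev_i(q)-\rev_i(Cr_i)\ge\eta r_i/2.
\]
Hence $\E S\ge W_C+\eta T/2$, where $T=\sum_ir_i$. A random variable in $[0,r_i]$ has variance at most $r_i^2/4\le r_i/4$, so both $\tau^2$ and $\sigma^2$ are at most $T/4$. In particular $\eta T\ge4L\sigma\ge\sigma$, and so $\E S-p\ge\eta T/2-\sigma/4\ge\eta T/4$. By Chebyshev's inequality,
\[
\Prob[S\le p]\le\frac{T/4}{(\eta T/4)^2}=\frac{4}{\eta^2T}\le\frac1{\eta^2\sigma^2}=\frac1{L^2}.\qedhere
\]
\end{proof}

It remains to compare each seller's equilibrium price with the deviation to $r_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an equilibrium, and suppose for a contradiction that $\Prob[S\le p]>8/L$. Then $L>8$, and the equilibrium is capped by Lemma~\ref{lem:capped}. For each $i$ we have $H_i(0)\ge\Prob[S\le p]>8/(\eta\sigma)$, so Lemma~\ref{lem:pivotal} gives
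\[
H_i(0)-H_i(r_i)=\Prob[p-r_i<S_{-i}\le p]\le\Prob[|S-p|\le1]\le\frac4\sigma\le\frac\eta2\,H_i(0).
\]
By~\eqref{eq:payoff}, every best response $q$ of seller $i$ satisfies
\[
\rev_i(q)\,H_i(0)\ge\rev_i(q)\,H_i(q)\ge\rev_i(r_i)\,H_i(r_i)\ge(1-\eta/2)\,\rev_i(r_i)\,H_i(0).
\]
Since $\rev_i(r_i)\le r_i$, this implies~\eqref{eq:near}. Lemma~\ref{lem:sells} now gives $\Prob[S\le p]\le1/L^2<8/L$, a contradiction.

Thus the bundle sells with probability at least $1-8/L$. Its price satisfies $p\ge W_C\ge CW$, because $\min(v_i,Cr_i)\ge C\min(v_i,r_i)$. This proves (a). Under the hypothesis of (b), inequality~\eqref{eq:eta} gives $L\ge12/\sqrt\eta>120$, so the revenue is at least $\frac89\cdot\frac{14}{15}\,W>\frac45W$.
\end{proof}

\section{Conclusion and Future Work}

The revenue guarantee of Babaioff, Cai and Lucier follows from second-moment estimates and one deviation for each item seller. We have not optimized the constants. The parameter $K$ matters only in Lemma~\ref{lem:variance}, which is therefore the place to look for a guarantee that depends less on how similar the items are. Our argument does not address the question, raised in~\cite{BCL24}, of finding an approximately optimal menu for arbitrary value distributions.

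\begin{thebibliography}{BILW14}

\bibitem[AS00]{AS00}
Nabil Al-Najjar and Rann Smorodinsky.
Pivotal players and the characterization of influence.
\emph{Journal of Economic Theory}, 92(2):318--342, 2000.

\bibitem[BB99]{BB99}
Yannis Bakos and Erik Brynjolfsson.
Bundling information goods: Pricing, profits, and efficiency.
\emph{Management Science}, 45(12):1613--1630, 1999.

\bibitem[BB00]{BB00}
Yannis Bakos and Erik Brynjolfsson.
Bundling and competition on the Internet.
\emph{Marketing Science}, 19(1):63--82, 2000.

\bibitem[BCL24]{BCL24}
Moshe Babaioff, Linda Cai, and Brendan Lucier.
Bundling in oligopoly: Revenue maximization with single-item competitors.
arXiv:2406.13835, 2024.

\bibitem[BILW14]{BILW14}
Moshe Babaioff, Nicole Immorlica, Brendan Lucier, and S.~Matthew Weinberg.
A simple and approximately optimal mechanism for an additive buyer.
In \emph{55th IEEE Symposium on Foundations of Computer Science (FOCS)}, 2014.

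\bibitem[CGS11]{CGS11}
Louis H.~Y. Chen, Larry Goldstein, and Qi-Man Shao.
\emph{Normal Approximation by Stein's Method}.
Springer, 2011.

\bibitem[FLP98]{FLP98}
Drew Fudenberg, David Levine, and Wolfgang Pesendorfer.
When are nonanonymous players negligible?
\emph{Journal of Economic Theory}, 79(1):46--71, 1998.

\bibitem[HN17]{HN17}
Sergiu Hart and Noam Nisan.
Approximate revenue maximization with multiple items.
\emph{Journal of Economic Theory}, 172:313--347, 2017.

\end{thebibliography}

\appendix

\section{Omitted Proofs in Sections~\ref{sec:model} and~\ref{sec:implications}}\label{app:omitted}

The function $x\mapsto\Prob[v_i\ge x]$ is non-increasing and left-continuous. Hence $\rev_i$ is upper semicontinuous and attains its maximum on every compact interval. Both proofs below use this fact.

\subsection{I.I.D.\ Valuations}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Here $K=1$, so $C_0$ does not depend on $m$. Fix $C\in[C_0,1)$ with $C>1-\gamma$. Since the Myerson price is unique, $\lambda=(\rev_1(r)-\max_{0\le x\le Cr}\rev_1(x))/r$ is positive, and $G$ is $(\lambda,C)$-price sensitive. Since $0<G(r)<1$, we have $\sigma_1>0$. Thus $L=\lambda(1-C)\sigma_1\sqrt m/r$ tends to infinity with $m$, and Theorem~\ref{thm:main}(a) gives the claim.
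\end{proof}

\subsection{Grids That Miss the Myerson Prices}

In~\cite{BCL24}, item prices are multiples of a sufficiently small increment within a bounded range. The guarantee survives rounding when the $r_i$ do not lie on this grid.

\begin{proposition}\label{prop:grid}
Fix a market as in Theorem~\ref{thm:main} and a bound $B\ge r_{\max}$. Restrict the item sellers to the multiples of $\eps$ in $[0,B]$. For all sufficiently small $\eps>0$, part (a) holds with $9/L$ in place of $8/L$, and part (b) holds unchanged.
\end{proposition}

\begin{proof}
Keep the conventions of Section~\ref{sec:proof}. Take $\eps$ so small that, for every $i$, we have $\eps\le\eta r_i/30$, and $\rev_i(x)<\rev_i(r_i)-\eps$ whenever $r_i+0.1/m\le x\le B$. This is possible because $r_i$ is the largest maximizer of $\rev_i$. Suppose that some equilibrium has $\Prob[S\le p]>9/L$.

Rounding $r_i$ down to the grid loses at most $\eps$ in $\rev_i$ and does not decrease $H_i$. So every best response $q$ of seller $i$ satisfies
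\begin{equation}\label{eq:round}
\rev_i(q)\,H_i(q)\ge(\rev_i(r_i)-\eps)\,H_i(r_i).
\end{equation}
The first assertion of Lemma~\ref{lem:capped}, and Lemmas~\ref{lem:spread}--\ref{lem:sells}, do not depend on which prices are available. In particular $H_i(r_i)>0$. If $q>r_i$, then~\eqref{eq:round} gives $\rev_i(q)\ge\rev_i(r_i)-\eps$, and hence $q<r_i+0.1/m$.

Consider the capped profile $q_i'=\min(q_i,r_i)$, and let $S'=\sum_i\min(v_i,q_i')$. Capping lowers the prices by at most $0.1$ in total, so $p-r_i<S_{-i}\le p$ implies $|S'-p|\le1.1$. Lemma~\ref{lem:pivotal} and the bound $H_i(0)>9/(\eta\sigma)$ give
\[
H_i(0)-H_i(r_i)\le\frac{4.2}{\sigma}\le\frac{7\eta}{15}\,H_i(0).
\]
By~\eqref{eq:round}, every best response $q$ therefore has
\[
\rev_i(q)\ge\rev_i(r_i)-\tfrac7{15}\eta r_i-\eps\ge\rev_i(r_i)-\eta r_i/2.
\]
Capping does not decrease $\rev_i$, so the prices $q_i'$ satisfy~\eqref{eq:near}. Lemma~\ref{lem:sells} gives $\Prob[S\le p]\le\Prob[S'\le p]\le1/L^2$, a contradiction. The revenue bounds follow as before, since $\frac89\left(1-\frac9{120}\right)>\frac45$.
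\end{proof}

\end{document}
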